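\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}

\title{Schauder integration of rough paths of arbitrary regularity}
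\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Schauder approximations of a pathwise integral converge for all controlled integrands. The criterion holds for every H\"older exponent $\alpha>0$ and comes with a two-sided error bound. For $\alpha>1/3$ it says that the approximate L\'evy areas converge uniformly and in a fractional Sobolev space, which is strictly weaker than the sufficient condition of Gubinelli, Imkeller, and Perkowski. We verify the criterion for Gaussian processes of regularity below $1/4$. For independent fractional Brownian motions, the dyadic interpolations converge as rough paths if and only if $H_i+H_j>1/2$ for all $i\neq j$, and then the Schauder integral against the $j$--th component exists for all controlled integrands if and only if $H_j>1/6$.
\end{abstract}

\tableofcontents

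\section{Introduction}

Gubinelli, Imkeller, and Perkowski~\cite{GIP} construct the rough path integral by expanding both integrand and integrator in Schauder functions. If $S_N$ denotes the partial sum operator of this expansion, their integral is the limit of
\[
   I(S_Nf,\dd S_Nv)=\int_0^\cdot S_Nf(r)\,\dd S_Nv(r).
\]
This expression involves only the values of $f$ and $v$, with no compensating terms. Their main result, Theorem~4.10 of~\cite{GIP}, concerns a path $v\in C^\alpha$ with $\alpha>1/3$ whose approximate L\'evy areas $L(S_Nv,S_Nv)$ converge uniformly and stay bounded in $C^{2\alpha}$. It states that the integrals converge for every $f$ that is paracontrolled by $v$ with a derivative in $C^\beta$, where $\beta\le\alpha$ and $2\alpha+\beta>1$. In this paper we remove the restriction on $\alpha$, and we replace the hypothesis on the area by one that is both necessary and sufficient.

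Let $\alpha\in(0,1)$ and $\gamma\in(1-\alpha,1)$. An integrand is controlled to order $\gamma$ if near every time $s$ it is, up to an error $|t-s|^\gamma$, a linear combination of the iterated integrals $\bv^w_{s,t}$ of $v$. Here $w$ runs through the words with $\alpha|w|<\gamma$. Applying the Schauder integral to these finitely many basic integrands, we get
\[
   A^{N,w}_{s,t}=\int_s^t S_N(\bv^w_{s,\cdot})(r)\,\dd S_Nv(r).
\]
Our main result, Theorem~\ref{t:main}, says that $I(S_Nf,\dd S_Nv)$ converges uniformly for every controlled $f$ \emph{if and only if} $(A^N)$ converges in the norm
\[
   \nn{A}=\sum_w\Big(\lVert A^w\rVert_\infty+\iint_{s<t}\frac{|A^w_{s,t}|}{|t-s|^{2-\gamma+\alpha|w|}}\,\dd s\,\dd t\Big).
\]
The convergence is then automatically uniform over bounded sets of integrands. The worst error over the unit ball is comparable to the distance of $A^N$ from its limit, up to a term of order $2^{-N(\alpha+\gamma-1)}$. The proof rests on a version of Ciesielski's isomorphism for controlled paths. It turns integrands into elements of $\ell^\infty$ and integrals into elements of $\ell^1$, where weak and strong convergence of sequences coincide.

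In the setting of~\cite{GIP} the criterion reduces to
\[
   L(S_Nv,S_Nv)\ \text{ converges uniformly and in } W^{1-\beta,1}.
\]
We give a path that satisfies it although its area has infinite $q$--variation for every $q$. We also show that uniform convergence to an area in $C^{2\alpha}$ is not enough.

To apply the criterion at low regularity we need processes whose iterated integrals exist there. We construct them for time reversible Gaussian processes whose components have regularities $H_1,\dots,H_d\in(0,1/2]$ with
\[
   H_i+H_j>1/2\qquad\text{for all } i\neq j.
\]
One component may thus be arbitrarily rough. If also $H_j>1/6$, then outside a single null set the Schauder integrals against the $j$--th component converge for all controlled integrands, at the rate $2^{-N\theta}$ for every
\[
   \theta<\min\Big\{3H_j-\tfrac12,\ \min_{i\ne j}(H_i+H_j)-\tfrac12,\ \alpha+\gamma-1\Big\}.
\]
For fractional Brownian motions, both thresholds and the first two exponents are sharp.

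Section~\ref{s:prelim} fixes the setting. In Section~\ref{s:calculus} we expand controlled paths in Schauder functions and compute the norm of an integration operator. Section~\ref{s:main} contains the main theorem and its comparison with~\cite{GIP}, and Section~\ref{s:ito} the analogous result for It\^o sums and general partitions. Gaussian processes are treated in Section~\ref{s:gauss}, and the equations driven by them in Section~\ref{s:sde}.

\paragraph{Relevant literature}

Rough paths are due to Lyons~\cite{Lyons} and controlled paths to Gubinelli~\cite{Gub04,Gub10}; see also~\cite{FH,FV}. Apart from~\cite{GIP}, deterministic conditions for the convergence of uncompensated sums to the rough integral were given by Perkowski and Pr\"omel~\cite{PP}, under the name Property (RIE). They were extended to c\`adl\`ag paths by Allan, Liu, and Pr\"omel~\cite{ALP} and to general Riemann sums by Das, Kwossek, and Pr\"omel~\cite{DKP}. These are sufficient conditions, for paths of finite $p$--variation with $p<3$, and they require a uniform bound on the discrete areas in $p/2$--variation. They allow integrands in variation spaces, whereas we stay in the H\"older scale of~\cite{GIP}. Cont and Perkowski~\cite{CP} reach arbitrary regularity for gradient integrands and compensated sums.

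Pairing Besov spaces through Schauder coefficients in order to define integrals goes back to Ciesielski, Kerkyacharian, and Roynette~\cite{CKR}. Weighted $L^1$ norms of increments appear in the fractional calculus approach of Z\"ahle~\cite{Zahle} and Hu and Nualart~\cite{HN}, and Sobolev and Besov norms for rough paths are studied in~\cite{LPT,FS}. It is known that spaces of controlled paths can be parametrized by products of H\"older spaces; see~\cite{FH}, Bailleul and Hoshino~\cite{BH}, and the approximation theory in~\cite{GRST}. Proposition~\ref{p:ciesielski} is an explicit and local form of this fact, which is what allows us to compute dual norms.

Coutin and Qian~\cite{CQ} lifted fractional Brownian motion with $H>1/4$, and Friz and Victoir~\cite{FV} treat covariances of finite $\rho$--variation with $\rho<2$. That $H_i+H_j>1/2$ suffices for the second level follows from two-dimensional Young integration. Our contribution concerns the higher levels, of which arbitrarily many are needed. Bonesini, Ferrucci, Gasteratos, and Jacquier~\cite{BFGJ} use It\^o calculus to lift an arbitrarily rough adapted process jointly with a Brownian motion, and they allow correlations that we do not cover. If two components have the same index $H\le1/4$, there is no local square integrable lift, by Chevyrev and Ferrucci~\cite{CF}. We take from Gassiat and Klose~\cite{GK}, who build on~\cite{LOTT}, the idea of bounding iterated integrals inductively with the Poincar\'e inequality. They assume regularity above $1/4$, point out that the obstacle to continuing the induction lies in the expectations, and handle two further levels by a permutation symmetry. We control the expectations at all levels by time reversal, and we use a commutator to avoid any condition relating a component to itself.

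At dyadic times the Schauder integral is the trapezoid rule. The threshold $1/6$ for functions of a scalar fractional Brownian motion was found in~\cite{CN,GNRV}, and Liu and Tindel~\cite{LT} extended it to controlled integrands, still in dimension one. In several dimensions, Liu, Selk, and Tindel~\cite{LST} prove convergence for Gaussian processes with i.i.d.\ components and $\rho<2$, which corresponds to $H>1/4$. They allow general partitions and need no reversibility, so our Gaussian results go below their range of regularity but do not contain their theorem.

\paragraph{Notation and conventions.}

We write $x\lesssim y$ for an inequality up to a constant factor, and $x\simeq y$ if it holds in both directions. Increments are denoted by $f_{s,t}=f(t)-f(s)$, and $\lVert f\rVert_\alpha$ is the norm of the H\"older space $C^\alpha$ on $[0,1]$. The letters $a,b,u,w$ stand for words in the alphabet $\{1,\dots,d\}$, the length of $w$ is $|w|$, and $\emptyset$ is the empty word. A sum over $w=ab$ runs through all ways of cutting $w$ into two possibly empty words. Results of~\cite{GIP} are numbered as in its first arXiv version.

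\section{Preliminaries}\label{s:prelim}

\subsection{Schauder functions}

Let $\DD_p$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-p}$, and let $\DD=\bigcup_{p\ge0}\DD_p$. An interval $J\in\DD$ has left endpoint $t^0_J$, midpoint $t^1_J$, right endpoint $t^2_J$, and halves $J_-$, $J_+$. The associated Schauder function and coefficient are
\[
   \varphi_J(t)=|J|^{-1}\operatorname{dist}(t,\R\setminus J),\qquad c_J(f)=2f(t^1_J)-f(t^0_J)-f(t^2_J).
\]
We add two indices for the boundary, $\overline\DD=\DD\cup\{\mathsf l,\mathsf r\}$, and set $\varphi_{\mathsf l}(t)=1-t$, $\varphi_{\mathsf r}(t)=t$, $t^1_{\mathsf l}=0$, $t^1_{\mathsf r}=1$. For these two indices, $c_J(f)=f(t^1_J)$ and $|J|=1$. With
\[
   \Delta_pf=\sum_{J\in\DD_p}c_J(f)\varphi_J,\qquad S_Nf=f(0)\varphi_{\mathsf l}+f(1)\varphi_{\mathsf r}+\sum_{p<N}\Delta_pf,
\]
the function $S_Nf$ is the linear interpolation of $f$ between the multiples of $2^{-N}$, which we call \emph{grid points} when $N$ is understood. Our $S_N$ is the $S_{N-1}$ of~\cite{GIP}. If $f$ is continuous, then $S_Nf\to f$ uniformly. Ciesielski~\cite{Ciesielski} showed that a continuous $f$ lies in $C^\alpha$, $\alpha\in(0,1)$, exactly if $|c_J(f)|\lesssim|J|^\alpha$.

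\subsection{Lifts and controlled paths}

Fix $\alpha,\gamma\in(0,1)$ and let $n\ge0$ be the largest integer with $n\alpha<\gamma$. Up to the end of Section~\ref{s:ito} words have length at most $n$, so that
\[
   \gamma_w:=\gamma-\alpha|w|\in(0,1).
\]
Let $T^n$ be the truncated tensor algebra over $\R^d$. It has the orthonormal basis $(e_w)_{|w|\le n}$, and $e_ae_b=e_{ab}$, which is read as zero if $|ab|>n$. The coordinates of $x\in T^n$ are $x^w=\langle x,e_w\rangle$.

A \emph{lift} of $v\in C^\alpha(\R^d)$ is a map $\bv\colon[0,1]^2\to T^n$ with $\bv^\emptyset=1$, with $\bv^i_{s,t}=v^i_{s,t}$ if $n\ge1$, and such that for all $r,s,t$
\begin{equation}\label{e:lift}
   \bv_{s,r}\bv_{r,t}=\bv_{s,t},\qquad |\bv^w_{s,t}|\le K|t-s|^{\alpha|w|}.
\end{equation}
The first $n$ levels of any $\alpha$--H\"older rough path, geometric or not, form a lift if we set $\bv_{t,s}=\bv_{s,t}^{-1}$. We fix a lift and define linear maps $\Gamma_{t,s}$ on $T^n$ by
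\[
   \langle\Gamma_{t,s}x,y\rangle=\langle x,\bv_{s,t}y\rangle,\qquad\text{that is}\qquad(\Gamma_{t,s}x)^w=\sum_ux^{uw}\bv^u_{s,t}.
\]
They satisfy $\Gamma_{t,r}\Gamma_{r,s}=\Gamma_{t,s}$.

\begin{defn}
   The space $\D^\gamma$ of \emph{controlled paths} consists of all $F\colon[0,1]\to T^n$ for which the remainder $R_{s,t}=F(t)-\Gamma_{t,s}F(s)$ satisfies
   \[
      \lVert F\rVert_{\D^\gamma}:=|F(0)|+\max_w\sup_{s\ne t}\frac{|R^w_{s,t}|}{|t-s|^{\gamma_w}}<\infty .
   \]
   We always write $f=F^\emptyset$. This is the integrand, and the other coordinates are its derivatives.
\end{defn}

We only consider scalar integrands and integrators. The matrix valued case follows entry by entry.

\begin{ex}\label{ex:first order}
   Let $\gamma=\alpha+\beta<1$ with $0<\beta\le\alpha$. Then $n=1$ and the lift is just $v$. A controlled path is a pair $(f,f^v)$ with $f^v\in C^\beta$ and $|f_{s,t}-f^v(s)v_{s,t}|\lesssim|t-s|^{\alpha+\beta}$. By Example~4.4 of~\cite{GIP}, these pairs form the space $\D^\beta_v$ of paracontrolled paths used there.
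\end{ex}

\begin{ex}\label{ex:flat}
   For $x\in T^n$ and $s\in[0,1]$, the path $F=\Gamma_{\cdot,s}x$ has remainder zero and norm $\lesssim|x|$. Its integrand is $f=\langle x,\bv_{s,\cdot}\rangle$.
\end{ex}

\section{Schauder calculus for controlled paths}\label{s:calculus}

In this section we identify $\D^\gamma$ with $\ell^\infty$ and use this to compute the norm of a Stieltjes integral as an operator on $\D^\gamma$. All implicit constants depend only on $\alpha$, $\gamma$, $d$, and $K$.

\subsection{Ciesielski's isomorphism for controlled paths}

We form second differences after transporting the three values of $F$ to the midpoint. That is, we set $\hat F_{\mathsf l}=F(0)$, $\hat F_{\mathsf r}=F(1)$, and for $J\in\DD$
\[
   \hat F_J=2F(t^1_J)-\Gamma_{t^1_J,t^0_J}F(t^0_J)-\Gamma_{t^1_J,t^2_J}F(t^2_J)=R_{t^0_J,t^1_J}+R_{t^2_J,t^1_J}.
\]

\begin{prop}\label{p:ciesielski}
   The map $F\mapsto(|J|^{-\gamma_w}\hat F^w_J)_{J\in\overline\DD,\,|w|\le n}$ is an isomorphism from $\D^\gamma$ onto $\ell^\infty$, and
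   \[
      \lVert F\rVert_{\D^\gamma}\simeq\sup_{J,w}|J|^{-\gamma_w}|\hat F^w_J|.
   \]
\end{prop}

\begin{proof}
   The map is clearly bounded. The continuous function $G(t)=\Gamma_{0,t}F(t)$ has the ordinary Schauder coefficients $c_J(G)=\Gamma_{0,t^1_J}\hat F_J$. Hence
   \begin{equation}\label{e:expansion}
      \Gamma_{0,t}F(t)=\sum_{J\in\overline\DD}\varphi_J(t)\,\Gamma_{0,t^1_J}\hat F_J
   \end{equation}
   uniformly in $t$, and the map is injective.

   Conversely, let $x_J\in T^n$ satisfy $|x^w_J|\le|J|^{\gamma_w}$. As all $\gamma_w$ are positive, the series $G=\sum_J\varphi_J\Gamma_{0,t^1_J}x_J$ converges uniformly. The path $F(t)=\Gamma_{t,0}G(t)$ has $\hat F_J=x_J$ and
   \[
      R_{s,t}=\Gamma_{t,0}G_{s,t}=\sum_J(\varphi_J)_{s,t}\,\Gamma_{t,t^1_J}x_J .
   \]
   Put $\tau=|t-s|$. In each generation at most two intervals contribute, and they satisfy $|t-t^1_J|\le\tau+|J|$ and $|(\varphi_J)_{s,t}|\le\min(1,\tau/|J|)$. Therefore
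   \[
      |R^w_{s,t}|\lesssim\sum_{2^{-p}\ge\tau}\tau\,2^{p(1-\gamma_w)}+\sum_{2^{-p}<\tau}\ \sum_{|uw|\le n}\tau^{\alpha|u|}2^{-p\gamma_{uw}}\lesssim\tau^{\gamma_w},
   \]
   since $\gamma_w<1$ and $\gamma_{uw}>0$.
\end{proof}

\subsection{A Parseval formula}

An integral on $\D^\gamma$ will be described by its values $A^w_{s,t}$ on the integrands $\bv^w_{s,\cdot}$ over $[s,t]$.

\begin{defn}
   The Banach space $\A^\gamma$ consists of the continuous maps $A\colon\{0\le s\le t\le1\}\to T^n$ with
   \begin{equation}\label{e:chen}
      A_{s,t}=A_{s,r}+\bv_{s,r}A_{r,t},\qquad s\le r\le t,
   \end{equation}
   and with $\nn A:=\nn A_{[0,1]}<\infty$. Here, for an interval $U\subseteq[0,1]$,
   \[
      \nn A_U:=\sum_w\bigg(|U|^{\gamma_w}\sup_{[s,t]\subseteq U}|A^w_{s,t}|+\iint_{s,t\in U,\ s<t}\frac{|A^w_{s,t}|}{|t-s|^{2-\gamma_w}}\,\dd s\,\dd t\bigg).
   \]
   We call $A$ \emph{Lipschitz} if $t\mapsto A_{0,t}$ is Lipschitz continuous.
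\end{defn}

By~\eqref{e:chen} we have $A_{s,t}=\bv_{s,0}(A_{0,t}-A_{0,s})$, so every Lipschitz solution of~\eqref{e:chen} lies in $\A^\gamma$. For Lipschitz $A$ we define
\[
   \I_A(F)(t)=\int_0^t\langle F(r),\bv_{r,0}\,\dd A_{0,r}\rangle,\qquad \hat A_J=\bv_{t^1_J,0}\int_0^1\varphi_J(r)\,\dd A_{0,r}.
\]
The first integrand equals $\langle\Gamma_{0,r}F(r),\dd A_{0,r}\rangle$. From this and~\eqref{e:expansion} we obtain
\begin{equation}\label{e:parseval}
   \I_A(\Gamma_{\cdot,s}x)_{s,t}=\langle x,A_{s,t}\rangle\qquad\text{and}\qquad\I_A(F)(1)=\sum_{J\in\overline\DD}\langle\hat F_J,\hat A_J\rangle .
\end{equation}

\begin{lem}\label{l:besov}
   If $A$ is Lipschitz, then $\nn A\simeq\lVert A\rVert_\infty+\sum_{J\in\overline\DD}\sum_w|J|^{\gamma_w}|\hat A^w_J|$.
\end{lem}

\begin{proof}
   Integration by parts bounds $\hat A_{\mathsf l}$ and $\hat A_{\mathsf r}$ by a multiple of $\lVert A\rVert_\infty$. For $J\in\DD$ we have $\varphi_J=2|J|^{-2}\iint_{J_-\times J_+}\1_{[s,t]}\,\dd s\,\dd t$, and thus
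   \[
      \hat A_J=\frac2{|J|^2}\iint_{J_-\times J_+}\bv_{t^1_J,s}A_{s,t}\,\dd s\,\dd t .
   \]
   If $w=ab$, then $\gamma_w+\alpha|a|=\gamma_b$. Since $t-s\le|J|$, it follows that
   \[
      |J|^{\gamma_w}|\hat A^w_J|\lesssim\sum_{w=ab}\iint_{J_-\times J_+}|A^b_{s,t}|\,|t-s|^{\gamma_b-2}\,\dd s\,\dd t .
   \]
   The squares $J_-\times J_+$ do not overlap, so summing over $J$ gives one inequality.

   For the other one, let $0<s<t<1$. The functions $S_N\1_{[s,t]}$ are bounded by $1$ and converge to $\1_{[s,t]}$ outside $\{s,t\}$. By dominated convergence
   \[
      A_{s,t}=\sum_{p\ge0}\sum_{J\in\DD_p}c_J(\1_{[s,t]})\,\bv_{s,t^1_J}\hat A_J .
   \]
   The coefficient $c_J(\1_{[s,t]})$ is bounded by $2$, and it vanishes unless $[s,t]$ contains at least one but not all of the points $t^0_J,t^1_J,t^2_J$. For fixed $\tau=t-s$, this confines $s$ to a set of measure at most $\min(3\tau,2|J|)$, on which $|s-t^1_J|\le\tau+|J|$. Hence
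   \[
      \iint_{s<t}\frac{|A^w_{s,t}|}{|t-s|^{2-\gamma_w}}\,\dd s\,\dd t\lesssim\sum_{J\in\DD}\sum_{w=ab}|\hat A^b_J|\int_0^1\tau^{\gamma_w-2}\min(\tau,|J|)(\tau+|J|)^{\alpha|a|}\,\dd\tau .
   \]
   The last integral is $\lesssim|J|^{\gamma_b}$, because $\gamma_w>0$ and $\gamma_b<1$.
\end{proof}

We write $\lVert\cdot\rVert_\op$ for the norm of an operator from $\D^\gamma$ to $C([0,1])$.

\begin{prop}\label{p:duality}
   If $A$ is Lipschitz, then $\lVert\I_A\rVert_\op\simeq\nn A$, and for all $s<t$
   \begin{equation}\label{e:local}
      |\I_A(F)_{s,t}-\langle F(s),A_{s,t}\rangle|\lesssim\lVert F\rVert_{\D^\gamma}\nn A_{[s,t]}.
   \end{equation}
\end{prop}

\begin{proof}
   The first identity in~\eqref{e:parseval} and Example~\ref{ex:flat} give $\lVert A\rVert_\infty\lesssim\lVert\I_A\rVert_\op$. By Proposition~\ref{p:ciesielski} there is $F$ of norm $\lesssim1$ with $\hat F^w_J=|J|^{\gamma_w}\operatorname{sgn}\hat A^w_J$. Inserting it in the second identity and using Lemma~\ref{l:besov}, we get $\nn A\lesssim\lVert\I_A\rVert_\op$. The same three results show that
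   \begin{equation}\label{e:time one}
      |\I_A(F)(1)|\lesssim\lVert F\rVert_{\D^\gamma}\nn A\qquad\text{for all }F\in\D^\gamma.
   \end{equation}
   Now we rescale. Let $\tau=t-s$ and $\iota(r)=s+\tau r$, and put
   \[
      \tilde\bv^w_{r,r'}=\tau^{-\alpha|w|}\bv^w_{\iota(r),\iota(r')},\qquad\tilde F^w(r)=\tau^{-\gamma_w}R^w_{s,\iota(r)},\qquad\tilde A^w_{r,r'}=\tau^{\gamma_w}A^w_{\iota(r),\iota(r')}.
   \]
   Then $\tilde\bv$ satisfies~\eqref{e:lift} with the same $K$, and $\tilde A$ is a Lipschitz solution of~\eqref{e:chen} for $\tilde\bv$ with $\nn{\tilde A}=\nn A_{[s,t]}$. The path $R_{s,\cdot}=F-\Gamma_{\cdot,s}F(s)$ has the same remainder as $F$, so $\tilde F$ is controlled by $\tilde\bv$ with norm at most $\lVert F\rVert_{\D^\gamma}$. Finally $\I_{\tilde A}(\tilde F)(1)=\I_A(F)_{s,t}-\langle F(s),A_{s,t}\rangle$. Thus~\eqref{e:time one} implies~\eqref{e:local}, and taking $s=0$ gives $\lVert\I_A\rVert_\op\lesssim\nn A$.
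\end{proof}

The next result uses Schur's theorem, according to which every weakly convergent sequence in $\ell^1$ converges in norm; see~\cite{AK}, Section~2.3.

\begin{prop}\label{p:schur}
   Let $(A^N)$ be Lipschitz elements of $\A^\gamma$. If $\I_{A^N}(F)$ converges uniformly for every $F\in\D^\gamma$, then $(A^N)$ converges in $\A^\gamma$.
\end{prop}

\begin{proof}
   The choice $F=\Gamma_{\cdot,0}e_w$ shows that $A^N_{0,\cdot}$ converges uniformly, and hence so does $A^N$. By Lemma~\ref{l:besov} the vectors $\xi^N=(|J|^{\gamma_w}\hat A^{N,w}_J)_{J,w}$ lie in $\ell^1$. By~\eqref{e:parseval} and the surjectivity in Proposition~\ref{p:ciesielski}, their pairings with every element of $\ell^\infty$ converge. So for any $N_k,M_k\to\infty$ the differences $\xi^{N_k}-\xi^{M_k}$ tend to zero weakly, and therefore in norm. This means that $(\xi^N)$ is a Cauchy sequence in $\ell^1$, and by Lemma~\ref{l:besov} that $(A^N)$ is a Cauchy sequence in $\A^\gamma$.
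\end{proof}

\section{Pathwise integration at arbitrary regularity}\label{s:main}

In this section we prove the main theorem and then specialize it to the setting of~\cite{GIP}. From now on we assume that $\alpha+\gamma>1$.

\subsection{A necessary and sufficient condition}

Let $g\in C^\alpha(\R)$, typically a component of $v$, and set
\begin{equation}\label{e:AN}
   I_N(F)=I(S_Nf,\dd S_Ng)=\int_0^\cdot S_Nf\,\dd S_Ng,\qquad A^N_{s,t}=\int_s^tS_N(\bv_{s,\cdot})(r)\,\dd S_Ng(r).
\end{equation}
Since $S_N(\bv_{s,\cdot})=\bv_{s,r}S_N(\bv_{r,\cdot})$, each $A^N$ is a Lipschitz element of $\A^\gamma$. We abbreviate
\[
   \varepsilon_N=2^{-N(\alpha+\gamma-1)}\lVert g\rVert_\alpha .
\]
The following observation plays the role of the commutator estimate in~\cite{GIP}.

\begin{lem}\label{l:commutator}
   For all $F\in\D^\gamma$ and $s<t$ we have $|(I_N(F)-\I_{A^N}(F))_{s,t}|\le\varepsilon_N\lVert F\rVert_{\D^\gamma}|t-s|$.
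\end{lem}

\begin{proof}
   We have $\bv_{r,0}\,\dd A^N_{0,r}=S_N(\bv_{r,\cdot})(r)\,\dd S_Ng(r)$ and $f-\langle F(r),\bv_{r,\cdot}\rangle=R^\emptyset_{r,\cdot}$. So the difference equals
   \[
      \int_s^tS_N(R^\emptyset_{r,\cdot})(r)\,\dd S_Ng(r).
   \]
   The integrand is a convex combination of the values of $R^\emptyset_{r,\cdot}$ at the two grid points next to $r$, and hence it is bounded by $2^{-N\gamma}\lVert F\rVert_{\D^\gamma}$. The slope of $S_Ng$ is at most $2^{N(1-\alpha)}\lVert g\rVert_\alpha$.
\end{proof}

\begin{thm}\label{t:main}
   Let $\alpha\in(0,1)$ and $\gamma\in(1-\alpha,1)$, let $\bv$ be a lift, and let $g\in C^\alpha$. The following statements are equivalent.
   \begin{itemize}
      \item[(a)] $I(S_Nf,\dd S_Ng)$ converges uniformly for every $F\in\D^\gamma$.
      \item[(b)] The operators $I_N$ converge in $\lVert\cdot\rVert_\op$.
      \item[(c)] $(A^N)$ converges in $\A^\gamma$.
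      \item[(d)] $(A^N)$ converges uniformly, and for all $|w|\le n$
      \[
         \lim_{\delta\to0}\limsup_{N\to\infty}\iint_{0<t-s<\delta}\frac{|A^{N,w}_{s,t}|}{|t-s|^{2-\gamma_w}}\,\dd s\,\dd t=0 .
      \]
   \end{itemize}
   In that case the limits $I=\lim_NI_N$ and $A=\lim_NA^N$ satisfy $\lVert I\rVert_\op\simeq\nn A$, as well as
   \begin{gather}
      \lVert I-I_N\rVert_\op+\varepsilon_N\simeq\nn{A-A^N}+\varepsilon_N,\label{e:error}\\
      |I(F)_{s,t}-\langle F(s),A_{s,t}\rangle|\lesssim\lVert F\rVert_{\D^\gamma}\nn A_{[s,t]},\label{e:local limit}
   \end{gather}
   with constants that depend only on $\alpha,\gamma,d,K$.
\end{thm}

\begin{proof}
   By Lemma~\ref{l:commutator} we have $\lVert I_N-\I_{A^N}\rVert_\op\le\varepsilon_N\to0$. So (a) implies (c) by Proposition~\ref{p:schur}, and (c) implies (b) by Proposition~\ref{p:duality}. Clearly (b) implies (a).

   Under (c), the integral in (d) converges as $N\to\infty$ to the same integral for $A$, which vanishes as $\delta\to0$. Under (d), we split the double integrals in $\nn{A^N-A^M}$ at $t-s=\delta$. The part away from the diagonal tends to zero by uniform convergence, and the $\limsup$ of the other part is arbitrarily small for small $\delta$. Thus (c) and (d) are equivalent.

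   Letting $M\to\infty$ in Proposition~\ref{p:duality} for $A^M$, we obtain $\lVert I\rVert_\op\simeq\nn A$ and~\eqref{e:local limit}. Doing the same for $A^M-A^N$ gives $\lVert I-\I_{A^N}\rVert_\op\simeq\nn{A-A^N}$, and hence~\eqref{e:error}.
\end{proof}

Let us write $\alpha_w=\alpha(|w|+1)$, so that $\alpha_w+\gamma_w=\alpha+\gamma$.

\begin{rmk}\label{r:rough integral}
   Suppose that the limit satisfies
   \begin{equation}\label{e:holder limit}
      |A^w_{s,t}|\lesssim|t-s|^{\alpha_w}.
   \end{equation}
   Then $\nn A_{[s,t]}\lesssim|t-s|^{\alpha+\gamma}$. By~\eqref{e:local limit}, $I(F)$ is the limit of the compensated sums $\sum_k\langle F(t_k),A_{t_k,t_{k+1}}\rangle$ along any partitions with vanishing mesh size. In other words, it is the rough integral of~\cite{Gub04,Gub10}. No H\"older bound on the approximations $A^N$ is needed for this.
\end{rmk}

Part (i) of the next corollary is the direct extension of Theorem~4.10 of~\cite{GIP} to all $\alpha>0$.

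\begin{cor}\label{c:holder}
   Let $\alpha,\gamma,\bv,g$ be as in Theorem~\ref{t:main}.
   \begin{itemize}
      \item[(i)] Assume that $(A^N)$ converges uniformly and that $|A^{N,w}_{s,t}|\lesssim|t-s|^{\alpha_w}$, uniformly in $N$ and in grid points $s<t$. Then (a)--(d) and~\eqref{e:holder limit} hold, and $I_N(F)\to I(F)$ in $C^{\alpha'}$ for all $\alpha'<\alpha$ and $F\in\D^\gamma$.
      \item[(ii)] Let $A\in\A^\gamma$ satisfy~\eqref{e:holder limit} and let $0<\theta<\alpha+\gamma-1$. Assume that, uniformly in $N$ and in grid points $s<t$,
      \begin{equation}\label{e:rate assumption}
         |A^{N,w}_{s,t}-A^w_{s,t}|\lesssim2^{-N\theta}|t-s|^{\alpha_w-\theta}.
      \end{equation}
      Then (i) applies, the limit of $(A^N)$ is $A$, and $\lVert I-I_N\rVert_\op\lesssim2^{-N\theta}$.
   \end{itemize}
\end{cor}

\begin{proof}
   Let $h=2^{-N}$. Directly from~\eqref{e:AN},
   \begin{equation}\label{e:small scales}
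      |A^{N,w}_{s,t}|\lesssim|t-s|\,h^{\alpha_w-1}\qquad\text{if }t-s\le h .
   \end{equation}
   If $t-s\ge h$, let $s'\le t'$ be the first and last grid point in $[s,t]$. Every solution $B$ of~\eqref{e:chen} satisfies
   \begin{equation}\label{e:three pieces}
      B_{s,t}=B_{s,s'}+\bv_{s,s'}B_{s',t'}+\bv_{s,t'}B_{t',t}.
   \end{equation}

   In case (i), this gives $|A^{N,w}_{s,t}|\lesssim|t-s|^{\alpha_w}$ whenever $t-s\ge h$, which implies~\eqref{e:holder limit}. Together with~\eqref{e:small scales}, it bounds the integral in (d) by a multiple of $h^{\alpha+\gamma-1}+\delta^{\alpha+\gamma-1}$, so (d) holds. It also gives $\nn{A^N}_{[s,t]}\lesssim|t-s|^{\alpha+\gamma}$ for $t-s\ge h$. For such $s,t$ we get $|I_N(F)_{s,t}|\lesssim\lVert F\rVert_{\D^\gamma}|t-s|^\alpha$ from~\eqref{e:local} and Lemma~\ref{l:commutator}. For $t-s\le h$ the same estimate follows from the bound on the slope of $S_Ng$. So $(I_N(F))$ is bounded in $C^\alpha$, and it converges in $C^{\alpha'}$ by interpolation.

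   In case (ii), take $B=A^N-A$. For $t-s\le h$ we have $|B^w_{s,t}|\lesssim|t-s|h^{\alpha_w-1}+|t-s|^{\alpha_w}$. Since $\theta<\alpha$, equation~\eqref{e:three pieces} extends~\eqref{e:rate assumption} to all $t-s\ge h$. Hence
   \[
      \nn B\lesssim h^\theta+h^{\alpha+\gamma-1}+h^\theta\int_h^1\tau^{\alpha+\gamma-2-\theta}\,\dd\tau\lesssim h^\theta .
   \]
   The assumptions of (i) are now clear, and~\eqref{e:error} gives the rate.
\end{proof}

\begin{rmk}
   The lift need not be given in advance. Starting from $\bv^\emptyset=1$, one can define $\bv^{wj}_{s,t}$ recursively as the limit of $\int_s^tS_N(\bv^w_{s,\cdot})\,\dd S_Nv^j$, and then~\eqref{e:chen} is the multiplicativity in~\eqref{e:lift}. If the assumption of (i) holds at each step, this produces both the lift and the integral from the path $v$ alone.
\end{rmk}

\begin{ex}
   For $\alpha<1/3$ it would not be enough to assume that the iterated integrals of $S_Nv$ converge with uniform H\"older bounds. If $d=1$ this is always true, since they equal $(S_Nv)_{s,t}^k/k!$. But for grid points $s<t$
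   \begin{equation}\label{e:cubic}
      I(S_N(v^2),\dd S_Nv)_{s,t}=\frac13(v^3)_{s,t}+\frac16\sum_{J\in\DD_N,\,J\subseteq[s,t]}(v_{t^0_J,t^2_J})^3 .
   \end{equation}
   Cut $U_k=[2^{-k},2^{1-k}]$, $k\ge1$, into dyadic cells of length $h_k\le2^{-k-2}$. Let $v$ vanish at $0$ and be linear on each cell, with increments that repeat the pattern $h_k^\alpha(1,1,1,-3)$. Then $v\in C^\alpha$, and for $2^{-N}=h_k$ the cubic sum over $U_k$ equals $-6\cdot2^{-k}h_k^{3\alpha-1}$. This is unbounded if $h_k\to0$ fast enough.
\end{ex}

\subsection{The exact condition on the L\'evy area}\label{s:area}

We return to the setting of Example~\ref{ex:first order}. The approximate L\'evy area of $v$ is
\[
   L^{ij}_N=\sum_{p<N}\int_0^\cdot\big(\Delta_pv^i\,\dd S_pv^j-\Delta_pv^j\,\dd S_pv^i\big).
\]
The area $L(S_{N-1}v,S_{N-1}v)$ of~\cite{GIP} is $L_N-L_1$, so the two differ by a fixed Lipschitz function. The Sobolev space $W^{1-\beta,1}$ is normed by $\lVert\cdot\rVert_{L^1}+[\,\cdot\,]_\beta$, where
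\[
   [\ell]_\beta=\iint_{s<t}|\ell_{s,t}|\,|t-s|^{\beta-2}\,\dd s\,\dd t .
\]

\begin{thm}\label{t:area}
   Let $0<\beta\le\alpha$ with $\alpha+\beta<1<2\alpha+\beta$, and let $v\in C^\alpha(\R^d)$. Then $I(S_Nf,\dd S_Nv)$ converges uniformly for every $f\in\D^\beta_v$ if and only if $(L_N)$ converges uniformly and in $W^{1-\beta,1}$.
\end{thm}

\begin{proof}
   We examine condition (c) for $\gamma=\alpha+\beta$ and $g=v^j$. The coordinate $A^{N,\emptyset}_{s,t}=(S_Nv^j)_{s,t}$ converges uniformly and is bounded by a multiple of $|t-s|^\alpha$. So it also converges in the weighted $L^1$ norm, by dominated convergence.

   The other coordinates are $A^{N,i}_{s,t}=\int_s^t(S_Nv^i-v^i(s))\,\dd S_Nv^j$, and they have $\gamma_i=\beta$. On $J\in\DD_p$ both $\Delta_pv^i$ and $\Delta_pv^j$ are multiples of $\varphi_J$, so $\Delta_pv^i\,\dd\Delta_pv^j=\frac12\dd(\Delta_pv^i\Delta_pv^j)$. An integration by parts now shows that
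   \begin{equation}\label{e:area decomposition}
      A^{N,i}_{s,t}=(L^{ij}_N)_{s,t}+A^{0,i}_{s,t}+\sum_{p<N}B^p_{s,t},\qquad B^p_{s,t}=\Big(\big(S_pv^i-v^i(s)+\tfrac12\Delta_pv^i\big)\Delta_pv^j\Big)_{s,t}.
   \end{equation}
   Let $h=2^{-p}$. If $t-s\ge h$, then $|B^p_{s,t}|\lesssim|t-s|^\alpha h^\alpha$. If $t-s\le h$, then on $[s,t]$ both factors are of size $h^\alpha$ with slope of size $h^{\alpha-1}$, so $|B^p_{s,t}|\lesssim|t-s|h^{2\alpha-1}$. Using $\alpha+\beta<1$, we get
   \[
      \lVert B^p\rVert_\infty+\iint_{s<t}|B^p_{s,t}|\,|t-s|^{\beta-2}\,\dd s\,\dd t\lesssim2^{-p(2\alpha+\beta-1)},
   \]
   which is summable. So (c) holds for all $j$ exactly if $(L_N)$ converges with respect to $\lVert\cdot\rVert_\infty+[\,\cdot\,]_\beta$.
\end{proof}

\begin{rmk}
   Let $\alpha<1/2$. Then $\sum_p|B^p_{s,t}|\lesssim|t-s|^{2\alpha}$. By~\eqref{e:area decomposition}, the hypothesis of~\cite{GIP} therefore implies that of Corollary~\ref{c:holder}(i). If $(L_N)$ converges as in Theorem~\ref{t:area} and only its limit is known to be in $C^{2\alpha}$, then Remark~\ref{r:rough integral} still applies, and the integral is paracontrolled by $v$ with derivative $f$.
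\end{rmk}

For the next two examples let $d=2$ and $\alpha<1/2$. Given $J\in\DD_p$ and $|x|\le|J|^{2\alpha}$, we call
\[
   2|x|^{1/2}\big(\operatorname{sgn}(x)\varphi_J,\ \varphi_{J_+}-\varphi_{J_-}\big)
\]
the \emph{loop of area $x$ on $J$}. It contributes nothing to $L^{12}_N$ for $N<p+2$. For $N\ge p+2$ it contributes $x\psi_J$, where $\psi_J=4|J|^{-1}\int_0^\cdot(\varphi_{J_-}+\varphi_{J_+})\,\dd r$ increases from $0$ to $1$ on $J$. A sum of loops on non-overlapping intervals lies in $C^\alpha$ by Ciesielski's theorem, and their contributions add up. As before, $U_k=[2^{-k},2^{1-k}]$.

\begin{ex}[An integrator that is not a rough path]
   Let $x_k=1/\log(k+1)$. Cut $U_k$ into $2m_k$ dyadic cells of equal length, and place loops of area $x_k/m_k$ on the first $m_k$ cells and of area $-x_k/m_k$ on the others. This is allowed for large $m_k$, because $2\alpha<1$. From some $N$ on, $U_k$ contributes to $L^{12}_N$ a function $\ell_k$ with support in $U_k$ that increases to $x_k$ and then decreases. Before that it contributes nothing. Since $\int|(\ell_k)_{s,s+\tau}|\,\dd s\le2x_k\min(\tau,2^{-k})$, we have $[\ell_k]_\beta\lesssim2^{-k\beta}$. Thus $L^{12}_N\to\sum_k\ell_k$ uniformly and in $W^{1-\beta,1}$, and every paracontrolled path can be integrated.

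   However, the iterated integral $\int v^1\dd v^2$ over the left half of $U_k$ is $x_k$, and $\sum_kx_k^q=\infty$ for all $q$. So the limit is not a rough path of finite $p$--variation for any $p$, and the hypotheses of~\cite{GIP,PP,DKP} all fail along the dyadic partitions.
\end{ex}

\begin{ex}[A H\"older continuous area is not enough]
   Cut $U_k$ into cells of length $h_k=2^{-p_k}$ and group them in consecutive pairs. In each pair, place a loop of area $\pm h_k^{2\alpha}$ on the first cell, and a loop of area $\mp h_k^{2\alpha}/2$ on each half of the second. Switch the sign after every $m_k$ pairs, where $m_k\simeq2^{-k}h_k^{-2\alpha}$ is a power of two. We take $h_k$ so small that $m_k\ge4$ and that the period $\lambda_k=4m_kh_k\simeq2^{-k}h_k^{1-2\alpha}$ is at most $2^{-k}$.

   For $N=p_k+2$ only the large loops on $U_k$ are visible, and they produce a $\lambda_k$--periodic zigzag of height $\simeq2^{-k}$. For larger $N$ the contribution of $U_k$ vanishes at the end of every pair and has slope $\lesssim h_k^{2\alpha-1}$. So $(L_N)$ converges uniformly to a limit in $C^{2\alpha}$. On the other hand, if $s$ lies in the first and $t$ in the fourth eighth of a period, then the zigzag has an increment $\gtrsim2^{-k}$ over $[s,t]$. Summing over the $2^{-k}/\lambda_k$ periods gives $[L^{12}_{p_k+2}]_\beta\gtrsim2^{-2k}\lambda_k^{\beta-1}$, which is unbounded if $h_k\to0$ fast enough. By Theorem~\ref{t:area}, uniform convergence of the integrals fails for some $f\in\D^\beta_v$.
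\end{ex}

\section{Pathwise It\^o integration}\label{s:ito}

The approximation scheme entered the proof of Theorem~\ref{t:main} only through Lemma~\ref{l:commutator}. So the same criterion is available for Riemann sums along arbitrary partitions $\pi_N$ of $[0,1]$ with mesh size $|\pi_N|\to0$. Fix $\lambda\in[0,1]$, where $\lambda=0$ is the It\^o case. For $[r,r']\in\pi_N$ let $P_Nf=(1-\lambda)f(r)+\lambda f(r')$ on $[r,r')$, and let $g_N$ be the linear interpolation of $g$ along $\pi_N$. We set
\[
   \tilde I_N(F)(t)=\sum_{[r,r']\in\pi_N}P_Nf(r)\,g_{r\wedge t,r'\wedge t},\qquad\tilde A^N_{s,t}=\int_s^tP_N(\bv_{s,\cdot})\,\dd g_N .
\]

\begin{thm}\label{t:ito}
   Theorem~\ref{t:main} holds with $\tilde I_N$, $\tilde A^N$, and $|\pi_N|^{\alpha+\gamma-1}\lVert g\rVert_\alpha$ in place of $I_N$, $A^N$, and $\varepsilon_N$.
\end{thm}

\begin{proof}
   The functions $\tilde I_N(F)$ and $\int_0^\cdot P_Nf\,\dd g_N$ agree at the points of $\pi_N$, so they differ by at most $2\lVert f\rVert_\infty\lVert g\rVert_\alpha|\pi_N|^\alpha$. As in Lemma~\ref{l:commutator},
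   \[
      \Big|\int_0^tP_Nf\,\dd g_N-\I_{\tilde A^N}(F)(t)\Big|=\Big|\int_0^tP_N(R^\emptyset_{r,\cdot})(r)\,\dd g_N(r)\Big|\le\lVert F\rVert_{\D^\gamma}\lVert g\rVert_\alpha\sum_{[r,r']\in\pi_N}|r'-r|^{\alpha+\gamma}.
   \]
   Hence $\lVert\tilde I_N-\I_{\tilde A^N}\rVert_\op\lesssim|\pi_N|^{\alpha+\gamma-1}\lVert g\rVert_\alpha$, and the proof of Theorem~\ref{t:main} applies.
\end{proof}

This gives the sharp form of the convergence statement in Theorem~5.2 of~\cite{GIP}. We write $[v,v]_N(t)=\sum_{[r,r']\in\DD_N}(v_{r\wedge t,r'\wedge t})^{\otimes2}$.

\begin{cor}
   Let $\alpha,\beta,v$ be as in Theorem~\ref{t:area}. The dyadic It\^o sums of $f$ against $v$ converge uniformly for every $f\in\D^\beta_v$ if and only if $([v,v]_N)$ converges uniformly and $(L_N)$ converges uniformly and in $W^{1-\beta,1}$.
\end{cor}

\begin{proof}
   The It\^o sums of $v^i$ against $v^j$ and of $v^j$ against $v^i$ add up to $(v^iv^j)_{0,\cdot}-[v,v]^{ij}_N$. So uniform convergence of $([v,v]_N)$ is necessary, and we assume it. For $g=v^j$ we have $\tilde A^{N,\emptyset}=A^{N,\emptyset}$ and
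   \[
      A^{N,i}_{s,t}-\tilde A^{N,i}_{s,t}=(q^{ij}_N)_{s,t},\qquad q^{ij}_N=\int_0^\cdot(S_Nv^i-P_Nv^i)\,\dd S_Nv^j .
   \]
   At grid points $q_N=\frac12[v,v]_N$, and in between the difference is $\lesssim2^{-2N\alpha}$, so $(q_N)$ converges uniformly. The derivative of $q_N$ is a positive semidefinite matrix, so its total variation is $\lesssim\operatorname{tr}q_N(1)\lesssim1$. Therefore
   \[
      \int|(q_N-q_M)_{s,s+\tau}|\,\dd s\lesssim\min(\tau,\lVert q_N-q_M\rVert_\infty),
   \]
   which implies $[q_N-q_M]_\beta\to0$. Thus $(\tilde A^N)$ converges in $\A^\gamma$ exactly if $(A^N)$ does, and the claim follows from Theorems~\ref{t:main}, \ref{t:area}, and~\ref{t:ito}.
\end{proof}

\section{Construction of the iterated integrals}\label{s:gauss}

We now verify our criterion for Gaussian processes. Section~\ref{s:lift} constructs the lift, Section~\ref{s:trapezoid} shows that the Schauder integrals converge, and Section~\ref{s:sharp} shows that the conditions are sharp. Words may now have any length. For $J=[s,t]$ we write $X_J=X_{s,t}$, and similarly for other functions of two times. The norm of $L^q(\Omega)$ is $\lVert\cdot\rVert_{L^q}$.

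\subsection{Reversible Gaussian processes}\label{s:lift}

Let $X\colon[0,1]\to\R^d$ be a continuous centered Gaussian process and let $H_1,\dots,H_d\in(0,1/2]$. We work under three assumptions.
\begin{itemize}
   \item[(Cov)] There is $C>0$ such that for all $i$, $p$, and all real numbers $(x_J)$
   \[
      E\Big[\Big(\sum_{J\in\DD_p}x_JX^i_J\Big)^2\Big]\le C\,2^{-2pH_i}\sum_{J\in\DD_p}x_J^2 .
   \]
   \item[(Rev)] For every $J=[s,t]\in\DD$, the processes $(X_{s,r})_{r\in J}$ and $(X_{t,s+t-r})_{r\in J}$ have the same law.
   \item[(Sum)] $H_i+H_j>1/2$ for all $i\ne j$.
\end{itemize}
The components need not be independent. We put $H(w)=H_{i_1}+\dots+H_{i_k}$ for $w=i_1\cdots i_k$, and $\eta_i=\min_{k\ne i}H_k$, with $\eta_1=1/2$ if $d=1$. Then $1/2-H_i<\eta_i\le1/2$.

\begin{ex}\label{ex:fbm}
   If the components are independent and have stationary increments, then (Rev) follows by comparing covariances. The increments of a fractional Brownian motion with index $H$ over a uniform grid have the correlations
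   \[
      \rho_H(m)=\tfrac12\big(|m+1|^{2H}+|m-1|^{2H}-2|m|^{2H}\big).
   \]
   For $H\le1/2$, concavity and a telescoping sum give
   \begin{equation}\label{e:rho}
      -\tfrac12\le\rho_H(m)\le0\quad(m\ne0),\qquad\sum_{m\ne0}|\rho_H(m)|\le1 .
   \end{equation}
   For $H>1/2$ we have $\sum_{|m|\le2^p}|\rho_H(m)|\lesssim2^{p(2H-1)}$. Bounding the norm of the covariance matrix by its absolute row sums, we see that (Cov) holds with the exponent $\min(H,1/2)$.
\end{ex}

We first study \emph{polygonal} processes $Y$, by which we mean centered Gaussian processes with $Y=S_MY$ for some $M$. No constant will depend on $M$. Let $Y'$ be an independent copy of $Y$. If $\Phi$ is a polynomial of degree at most $k$ on the finite dimensional range of $S_M$, we write $\partial\Phi(Y)=\frac{\dd}{\dd\varepsilon}\Phi(Y+\varepsilon Y')|_{\varepsilon=0}$. The Gaussian Poincar\'e inequality says that $\operatorname{Var}\Phi(Y)\le E[(\partial\Phi(Y))^2]$. Combined with hypercontractivity (\cite{Janson}, Chapter~5) it yields, for every $q<\infty$,
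\begin{equation}\label{e:poincare}
   \lVert\Phi(Y)\rVert_{L^q}\lesssim_{k,q}|E[\Phi(Y)]|+\lVert\partial\Phi(Y)\rVert_{L^2}.
\end{equation}
The derivative will be estimated with the following lemma, which is proved in Appendix~\ref{a:wiener}.

\begin{lem}\label{l:wiener}
   Let $Y'$ be polygonal and assume (Cov) and (Sum). Let $J\in\DD$ and $\ell=2^{-p_0}\le|J|$. Let $\phi$ be a piecewise continuous process on $J$, independent of $Y'$, such that
   \[
      \lVert\phi(r)\rVert_{L^2}\le\Lambda,\qquad\lVert\phi(r')-\phi(r)\rVert_{L^2}\le\Lambda(|Q|/\ell)^{\eta_i}
   \]
   whenever $r,r'$ are interior points of a dyadic interval $Q\subseteq J$ with $|Q|\le\ell$. Then
   \[
      \Big\lVert\int_J\phi\,\dd Y'^i\Big\rVert_{L^2}\lesssim\Lambda\,|J|^{1/2}\ell^{H_i-1/2}.
   \]
\end{lem}

The \emph{signature} $\bY$ of a polygonal $Y$ is given by $\bY^\emptyset=1$ and $\bY^{wi}_{s,t}=\int_s^t\bY^w_{s,r}\,\dd Y^i(r)$, for all $s,t$. It satisfies $\bY_{s,r}\bY_{r,t}=\bY_{s,t}$. For $J=[s,t]$, multilinearity gives
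\begin{equation}\label{e:derivative}
   \partial\bY^w_J=\sum_i\int_J\phi^w_{i,J}\,\dd Y'^i,\qquad\phi^w_{i,J}(r)=(\bY_{s,r}\,e_i\,\bY_{r,t})^w .
\end{equation}
We also record two consequences of multiplicativity. First, for $w\neq\emptyset$,
\begin{equation}\label{e:inverse}
   \bY^w_{s,t}+\bY^w_{t,s}=-\sum_{w=ab,\ a,b\ne\emptyset}\bY^a_{t,s}\bY^b_{s,t}.
\end{equation}
Second, let $s<t$ be dyadic rationals and let $J_1,\dots,J_m$ be the maximal dyadic subintervals of $[s,t]$, from left to right. At most two of them have the same length, so $\sum_k|J_k|^\sigma\lesssim_\sigma|t-s|^\sigma$ for $\sigma>0$. Moreover
\begin{equation}\label{e:chaining}
   \bY^w_{s,t}=\sum_{l\ge1}\ \sum_{w=w_1\cdots w_l}\ \sum_{k_1<\dots<k_l}\bY^{w_1}_{J_{k_1}}\cdots\bY^{w_l}_{J_{k_l}},
\end{equation}
where the words $w_1,\dots,w_l$ are non-empty.

\begin{prop}\label{p:moments}
   Let $Y$ be polygonal and assume (Cov), (Rev), and (Sum). Then for all $w$, $q<\infty$, and $s,t\in[0,1]$
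   \begin{equation}\label{e:moments}
      \lVert\bY^w_{s,t}\rVert_{L^q}\lesssim|t-s|^{H(w)},
   \end{equation}
   and for all $J\in\DD$ and $r,r'\in J$
   \begin{equation}\label{e:phi}
      \lVert\phi^w_{i,J}(r)\rVert_{L^q}\lesssim|J|^{H(w)-H_i},\qquad\lVert\phi^w_{i,J}(r')-\phi^w_{i,J}(r)\rVert_{L^q}\lesssim|J|^{H(w)-H_i}\Big(\frac{|r'-r|}{|J|}\Big)^{\eta_i}.
   \end{equation}
   The constants depend only on $w$, $q$, $C$, and $H_1,\dots,H_d$.
\end{prop}

\begin{proof}
   We use induction on $|w|$, the empty word being trivial. Assume~\eqref{e:moments} for all shorter words and all $q$, and let $J=[s,t]\in\DD$. The first bound in~\eqref{e:phi} follows from H\"older's inequality. For $r<r'$ we have
   \[
      \phi^w_{i,J}(r')-\phi^w_{i,J}(r)=\big(\bY_{s,r}\,[\bY_{r,r'},e_i]\,\bY_{r',t}\big)^w,
   \]
   where $[x,y]=xy-yx$. If $u$ contains no letter other than $i$, then $e_u$ commutes with $e_i$. Every other word has $H(u)\ge\eta_i$, and therefore
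   \begin{equation}\label{e:bracket}
      [\bY_{r,r'},e_i]=\sum_{u:\,H(u)\ge\eta_i}\bY^u_{r,r'}\,[e_u,e_i].
   \end{equation}
   So the increment of $\phi^w_{i,J}$ is a signed sum of products $\bY^a_{s,r}\bY^u_{r,r'}\bY^b_{r',t}$ with $|aub|=|w|-1$, $H(aub)=H(w)-H_i$, and $H(u)\ge\eta_i$. This proves the second bound in~\eqref{e:phi}. By~\eqref{e:derivative} and Lemma~\ref{l:wiener} with $\ell=|J|$, we get $\lVert\partial\bY^w_J\rVert_{L^2}\lesssim|J|^{H(w)}$.

   The signature of the reflected path $Y(s+t-\cdot)$ over $J$ is $\bY_{t,s}$. By (Rev) the two terms on the left of~\eqref{e:inverse} have the same expectation, and hence $|E[\bY^w_J]|\lesssim|J|^{H(w)}$ by the induction hypothesis. Now~\eqref{e:poincare} gives~\eqref{e:moments} for dyadic intervals. It extends to dyadic rationals $s<t$ by~\eqref{e:chaining} and H\"older's inequality, to all $s<t$ by Fatou's lemma, and to $s>t$ by~\eqref{e:inverse}.
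\end{proof}

To pass from bounds to convergence, we apply the proposition to a process in which one Schauder block has been amplified.

\begin{lem}\label{l:amplified}
   Let $X$ satisfy (Cov) and (Rev), and let $0\le\delta<\min_iH_i$. Then
   \[
      Y=S_NX+\lambda2^{N\delta}\Delta_NX
   \]
   satisfies (Rev), and it satisfies (Cov) with the exponents $H_i-\delta$, uniformly in $N$ and $\lambda\in[0,1]$.
\end{lem}

\begin{proof}
   On a dyadic interval of length at least $2^{-N}$, the operators $S_N$ and $S_{N+1}$ commute with the reflection and preserve constants. On a shorter one $Y$ is affine, so the reflection only changes the sign of its increments. This proves (Rev).

   In generations $p\le N$ the increments of $Y$ are those of $X$. If $p\ge M$, then $\sum_{J\in\DD_p}x_J(S_MX^i)_J=\sum_{Q\in\DD_M}\bar x_QX^i_Q$, where $\bar x_Q$ is the average of the $x_J$ with $J\subseteq Q$. Since $H_i\le1/2$, the variance of this sum is at most
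   \[
      C\,2^{-2MH_i}2^{M-p}\sum_Jx_J^2\le C\,2^{-2M\delta}\,2^{-2p(H_i-\delta)}\sum_Jx_J^2 .
   \]
   It remains to note that $Y$ is a linear combination of $S_NX$ and $S_{N+1}X$ with coefficients bounded by $2^{N\delta}$.
\end{proof}

\begin{thm}\label{t:lift}
   Assume (Cov), (Rev), and (Sum), and let $\bX^N$ be the signature of $S_NX$. There is a process $\bX$ such that almost surely, for all words $w$ and all $\alpha<\min_iH_i$,
   \[
      \lim_{N\to\infty}\ \sup_{s\ne t}\frac{|\bX^{N,w}_{s,t}-\bX^w_{s,t}|}{|t-s|^{\alpha|w|}}=0 .
   \]
   In particular, $\bX$ is a geometric $\alpha$--H\"older rough path above $X$.
\end{thm}

\begin{proof}
   Choose $\delta>0$ so that $\alpha+2\delta\le\min_iH_i$ and the exponents $H_i-\delta$ satisfy (Sum). Let $Y$ be as in Lemma~\ref{l:amplified}. Then $\lambda\mapsto\bY^w_J$ is an $L^q$--valued polynomial of degree at most $|w|$. By Proposition~\ref{p:moments} it is bounded on $[0,1]$ by a multiple of $|J|^{H(w)-\delta|w|}$, and by Lagrange interpolation so are its coefficients. Its values at $\lambda=0$ and $\lambda=2^{-N\delta}$ are $\bX^{N,w}_J$ and $\bX^{N+1,w}_J$. Hence
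   \[
      \lVert\bX^{N+1,w}_J-\bX^{N,w}_J\rVert_{L^q}\lesssim2^{-N\delta}|J|^{(\alpha+\delta)|w|}.
   \]
   For $w\ne\emptyset$ put $\Xi^w_N=\sup_{J\in\DD}|J|^{-\alpha|w|}|\bX^{N+1,w}_J-\bX^{N,w}_J|$. If $q\delta>1$, then
   \[
      E[(\Xi^w_N)^q]\lesssim2^{-Nq\delta}\sum_{J\in\DD}|J|^{q\delta}\lesssim2^{-Nq\delta},
   \]
   so $\sum_N\Xi^w_N<\infty$ almost surely. As $\bX^0$ is the signature of a line, the quantities $|J|^{-\alpha|w|}\bX^{N,w}_J$ are bounded and converge uniformly in $J\in\DD$. By~\eqref{e:chaining}, continuity, and~\eqref{e:inverse}, the same holds for $|t-s|^{-\alpha|w|}\bX^{N,w}_{s,t}$ uniformly in $s\ne t$. Finally we let $\alpha$ increase to $\min_iH_i$ along a sequence.
\end{proof}

\subsection{Convergence of the Schauder integrals}\label{s:trapezoid}

Fix $j$ with $H_j>1/6$. By (Sum), the number
\[
   \theta_j=\min\Big\{3H_j,\ \min_{i\ne j}(H_i+H_j)\Big\}-\frac12
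\]
is positive. Call a word \emph{relevant} if it is neither $\emptyset$ nor $j$. A relevant word contains a letter $i\ne j$ or contains $j$ at least twice, so
\begin{equation}\label{e:relevant}
   H(wj)\ge\theta_j+\tfrac12\qquad\text{for all relevant }w.
\end{equation}

\begin{lem}\label{l:trapezoid}
   Assume (Cov), (Rev), (Sum), and $H_j>1/6$. Let $h=2^{-N}$ and $Y=S_MX$ with $M\ge N$. For $s\le t$ that are multiples of $h$, set
   \[
      Z_{s,t}=\int_s^tS_N(\bY_{s,\cdot})\,\dd S_NY^j-\int_s^t\bY_{s,r}\,\dd Y^j(r).
   \]
   Then $Z^\emptyset=Z^j=0$. For relevant $w$ and $q<\infty$ we have, uniformly in $M$ and $N$,
   \begin{equation}\label{e:trapezoid}
      \lVert Z^w_{s,t}\rVert_{L^q}\lesssim h^{\theta_j}|t-s|^{H(wj)-\theta_j}.
   \end{equation}
\end{lem}

\begin{proof}
   Proposition~\ref{p:moments} applies to $Y$, by Lemma~\ref{l:amplified} with $\delta=\lambda=0$. The process $Z$ satisfies~\eqref{e:chen} with $\bY$ in place of $\bv$. Summing over the cells $Q\in\DD_N$ in $[s,t]$, we have
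   \begin{equation}\label{e:cells}
      Z_{s,t}=\sum_Q\bY_{s,t^0_Q}Z_Q,\qquad Z^\emptyset_Q=0,\qquad Z^u_Q=\tfrac12\bY^u_QY^j_Q-\bY^{uj}_Q\quad(u\ne\emptyset).
   \end{equation}
   In particular $Z^j_Q=0$, which gives the first claim. We prove~\eqref{e:trapezoid} by induction on $|w|$. First let $J=[s,t]$ be a dyadic interval with $|J|\ge h$, and put $\Theta=h^{\theta_j}|J|^{H(wj)-\theta_j}$.

   \emph{The expectation.} The reflection of $J$ preserves the grid. The signature of the reflected path from $s$ to $r$ is $\bY_{t,s}\bY_{s,s+t-r}$, so reflecting $Y$ turns $Z_J$ into $-\bY_{t,s}Z_J$. By (Rev),
   \[
      2E[Z^w_J]=-\sum_{w=ab,\ a\ne\emptyset}E[\bY^a_{t,s}Z^b_J].
   \]
   Thus $|E[Z^w_J]|\lesssim\Theta$, by~\eqref{e:moments} and the induction hypothesis.

   \emph{The derivative of the weights.} By~\eqref{e:cells}, $\partial Z_J=\sum_Q(\partial\bY_{s,t^0_Q})Z_Q+\sum_Q\bY_{s,t^0_Q}\partial Z_Q$. Let $\bar r$ be the smallest multiple of $h$ with $\bar r\ge r$. Using~\eqref{e:derivative} and exchanging sum and integral, the $w$--coordinate of the first sum is $\sum_i\int_J\psi_i\,\dd Y'^i$, where
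   \[
      \psi_i(r)=(\bY_{s,r}\,e_i\,V(r))^w,\qquad V(r)=\bY_{r,\bar r}Z_{\bar r,t}.
   \]
   Only coordinates $Z^b$ with $|b|<|w|$ occur here, so $\lVert\psi_i(r)\rVert_{L^2}\lesssim\Lambda:=\Theta|J|^{-H_i}$. For $r<r'$ we have $V(r)=\bY_{r,\bar r}Z_{\bar r,\bar r'}+\bY_{r,r'}V(r')$, and hence
   \[
      \psi_i(r')-\psi_i(r)=\big(\bY_{s,r}\,[\bY_{r,r'},e_i]\,V(r')\big)^w-\big(\bY_{s,r}\,e_i\,\bY_{r,\bar r}Z_{\bar r,\bar r'}\big)^w .
   \]
   Let $r,r'$ be interior points of a dyadic interval $Q'\subseteq J$. By~\eqref{e:bracket}, the first term has $L^2$ norm $\lesssim\Lambda(|Q'|/|J|)^{\eta_i}$. For the second term, note that $\bar r'-\bar r\le|Q'|$: the two points coincide if $|Q'|\le h$, and otherwise both lie in $Q'$. Only relevant $b$ contribute a factor $Z^b_{\bar r,\bar r'}$, and for those $H(bj)-\theta_j\ge1/2\ge\eta_i$ by~\eqref{e:relevant}. So the second term obeys the same bound. Lemma~\ref{l:wiener} with $\ell=|J|$ gives $\lVert\int_J\psi_i\,\dd Y'^i\rVert_{L^2}\lesssim\Theta$.

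   \emph{The derivative of the local errors.} The $w$--coordinate of the second sum is $\sum_i\int_J\zeta_i\,\dd Y'^i$, where inside a cell $Q$
   \[
      \zeta_i(r)=\sum_{w=au,\ u\text{ relevant}}\bY^a_{s,t^0_Q}\Big(\tfrac12\phi^u_{i,Q}(r)Y^j_Q+\tfrac12\1_{i=j}\bY^u_Q-\phi^{uj}_{i,Q}(r)\Big).
   \]
   By~\eqref{e:moments} and~\eqref{e:phi}, the summand for $w=au$ satisfies the assumptions of Lemma~\ref{l:wiener} with $\ell=h$ and with $\Lambda$ a multiple of
   \[
      |J|^{H(a)}h^{H(uj)-H_i}\le|J|^{H(wj)}(h/|J|)^{\theta_j+1/2}h^{-H_i}=\Theta\,|J|^{-1/2}h^{1/2-H_i},
   \]
   where we used~\eqref{e:relevant}. Hence $\lVert\int_J\zeta_i\,\dd Y'^i\rVert_{L^2}\lesssim\Theta$.

   Now~\eqref{e:poincare} proves~\eqref{e:trapezoid} for dyadic intervals. For general grid points we write $Z_{s,t}=\sum_k\bY_{s,t^0_{J_k}}Z_{J_k}$ with the intervals $J_k$ of~\eqref{e:chaining}, all of which have length at least $h$. Then
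   \[
      \lVert Z^w_{s,t}\rVert_{L^q}\lesssim\sum_{w=ab,\ b\text{ relevant}}|t-s|^{H(a)}\sum_kh^{\theta_j}|J_k|^{H(bj)-\theta_j},
   \]
   and the claim follows because $H(bj)-\theta_j>0$.
\end{proof}

\begin{thm}\label{t:gauss}
   Assume (Cov), (Rev), (Sum), and $H_j>1/6$. Let $0<\alpha<\min_iH_i$, $\gamma\in(1-\alpha,1)$, and $0<\theta<\min(\theta_j,\alpha+\gamma-1)$. For almost every $\omega$ there is $C(\omega)<\infty$ such that for all $N$ and all $F\in\D^\gamma$ controlled by $\bX(\omega)$
   \[
      \Big\lVert I(S_Nf,\dd S_NX^j)-\int_0^\cdot F\,\dd\bX^j\Big\rVert_\infty\le C(\omega)\,2^{-N\theta}\lVert F\rVert_{\D^\gamma},
   \]
   where $\int F\,\dd\bX^j$ is the rough integral. The convergence also holds in $C^{\alpha'}$ for all $\alpha'<\alpha$.
\end{thm}

\begin{proof}
   Let $\bv$ be the truncation of $\bX$ and let $g=X^j$. By Theorem~\ref{t:lift}, $A^w=\bX^{wj}$ satisfies~\eqref{e:chen} and~\eqref{e:holder limit}, and $Z^w_{s,t}\to A^{N,w}_{s,t}-A^w_{s,t}$ almost surely as $M\to\infty$. By Fatou's lemma the limit satisfies~\eqref{e:trapezoid}. Let $\varepsilon>0$. There are at most $4^N$ pairs of grid points $s<t$. So Markov's inequality with $q\varepsilon>2$ and the Borel--Cantelli lemma show that almost surely, for all $N$, all such pairs, and all $|w|\le n$,
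   \[
      |A^{N,w}_{s,t}-A^w_{s,t}|\lesssim_\omega2^{-N(\theta_j-\varepsilon)}|t-s|^{H(wj)-\theta_j}=\Big(\frac{2^{-N}}{t-s}\Big)^{\theta_j-\varepsilon}|t-s|^{H(wj)-\varepsilon}.
   \]
   If $\varepsilon\le\min(\theta_j-\theta,\min_iH_i-\alpha)$, this implies~\eqref{e:rate assumption}. We conclude with Corollary~\ref{c:holder} and Remark~\ref{r:rough integral}.
\end{proof}

If $d\ge2$, then $\theta_j\le\min_iH_i$. So every $\theta<\theta_j$ is admissible once $\alpha$ and $\gamma$ are close enough to their upper bounds.

\subsection{Fractional Brownian motions}\label{s:sharp}

The two obstructions below are those of~\cite{CQ} and~\cite{CN,GNRV}. We include the short computations, since we need different indices and quantitative bounds. The point is that there are no further obstructions at higher levels.

\begin{cor}\label{c:fbm}
   Let $X^1,\dots,X^d$ be independent fractional Brownian motions with indices $H_1,\dots,H_d\in(0,1)$, and let $0<\alpha<\min(1/2,H_1,\dots,H_d)$ and $\gamma\in(1-\alpha,1)$.
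   \begin{itemize}
      \item[(i)] The signatures of $S_NX$ almost surely converge as $\alpha$--H\"older rough paths if and only if $H_i+H_j>1/2$ for all $i\ne j$.
      \item[(ii)] In that case, $I(S_Nf,\dd S_NX^j)$ almost surely converges uniformly for all $F\in\D^\gamma$ if and only if $H_j>1/6$.
      \item[(iii)] If these conditions hold and all indices are at most $1/2$, then there is a polynomial in $X$ whose Schauder integrals against $X^j$ do not converge almost surely at the rate $2^{-N\theta}$ for any $\theta>\theta_j$.
   \end{itemize}
\end{cor}

\begin{proof}
   The conditions are not affected if we replace $H_i$ by $\min(H_i,1/2)$. So their sufficiency follows from Example~\ref{ex:fbm} and Theorems~\ref{t:lift} and~\ref{t:gauss}. For the rest we use that in a finite sum of Wiener chaoses, convergence in probability is equivalent to convergence in $L^2$ (\cite{Janson}, Theorem~6.12). Let $T_N(f)=I(S_Nf,\dd S_NX^j)(1)$.

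   For $i\ne j$ we have $T_N(X^i)=\bX^{N,ij}_{0,1}$ and
   \[
      T_{N+1}(X^i)-T_N(X^i)=\frac12\sum_{J\in\DD_N}\big(X^i_{J_-}X^j_{J_+}-X^i_{J_+}X^j_{J_-}\big).
   \]
   With $\rho_i=\rho_{H_i}$ and $m=l-k$, the second moment of this sum is
   \[
      \frac{2^{-2(N+1)(H_i+H_j)}}4\sum_{k,l=1}^{2^N}\big(2\rho_i(2m)\rho_j(2m)-\rho_i(2m+1)\rho_j(2m-1)-\rho_i(2m-1)\rho_j(2m+1)\big).
   \]
   If $H_i,H_j\le1/2$, then by~\eqref{e:rho} the sum over $l$ is at least $2-\frac12-\frac12$ for every $k$. Hence
   \begin{equation}\label{e:lower area}
      \lVert T_{N+1}(X^i)-T_N(X^i)\rVert_{L^2}\gtrsim2^{-N(H_i+H_j-1/2)},
   \end{equation}
   which proves the necessity in (i).

   The integrands $X^i$ and $(X^j)^2$ are controlled by $\bX$. By~\eqref{e:cubic}, $T_N((X^j)^2)=\frac13X^j(1)^3+\frac16\sum_{J\in\DD_N}(X^j_J)^3$. Let $W_N$ be the projection of the last sum on the third chaos of $X^j$. If $H_j\le1/2$, then~\eqref{e:rho} gives
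   \begin{equation}\label{e:lower cubic}
      E[W_N^2]=6\cdot2^{-6NH_j}\sum_{k,l=1}^{2^N}\rho_j(l-k)^3\ge\tfrac92\,2^{-N(6H_j-1)}.
   \end{equation}
   On the other hand, for all $t_1,t_2,t_3$
   \[
      E\big[W_NX^j(t_1)X^j(t_2)X^j(t_3)\big]=6\sum_{J\in\DD_N}\prod_{k=1}^3E[X^j_JX^j(t_k)]\longrightarrow0,
   \]
   because $r\mapsto E[X^j(r)X^j(t_k)]$ is continuous and of bounded variation. So the only possible $L^2$ limit of $(W_N)$ is zero, and for $H_j\le1/6$ this is excluded by~\eqref{e:lower cubic}. This proves the necessity in (ii).

   For (iii), take $f=X^i$ or $f=(X^j)^2$, according to which term attains the minimum in $\theta_j$. A faster almost sure rate would make $2^{N\theta_j}$ times the error tend to zero in $L^2$, contradicting~\eqref{e:lower area} or~\eqref{e:lower cubic}.
\end{proof}

For instance, the indices $(0.1,0.45)$ admit a canonical rough path, and for $(0.2,0.35)$ the Schauder integral against both components exists for all controlled integrands.

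\section{Pathwise stochastic differential equations}\label{s:sde}

Let $\sigma_1,\dots,\sigma_d$ be vector fields on $\R^e$ of class $C^\infty_b$. We view them as differential operators and write $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_k}$ for $w=i_1\cdots i_k$. Let $y^N$ solve the ordinary differential equation
\[
   \dd y^N=\sum_j\sigma_j(y^N)\,\dd S_NX^j,\qquad y^N(0)=y_0 .
\]
We use two facts from Chapter~10 of~\cite{FV}. If the signatures converge as in Theorem~\ref{t:lift}, then $(y^N)$ converges uniformly to the solution $y$ of the rough differential equation driven by $\bX$. And the Euler estimate, applied to the pair $(y,\Phi(y))$, gives for every smooth $\Phi$ and every $m\ge0$
\begin{equation}\label{e:euler}
   \Phi(y(t))=\sum_{|w|\le m}(\sigma_w\Phi)(y(s))\,\bX^w_{s,t}+O(|t-s|^{(m+1)\alpha}).
\end{equation}

\begin{thm}
   Assume (Cov), (Rev), and (Sum). Then almost surely, for all $y_0$ and all $\sigma$ as above, $(y^N)$ converges uniformly to a limit $y$. If moreover $\min_jH_j>1/6$, then
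   \[
      y=y_0+\lim_{N\to\infty}\sum_jI(S_N\sigma_j(y),\dd S_NX^j)\qquad\text{uniformly on }[0,1].
   \]
\end{thm}

\begin{proof}
   The first statement follows from Theorem~\ref{t:lift}. Choose $\alpha,\gamma$ as in Theorem~\ref{t:gauss} and put $F^w_j=(\sigma_w\sigma_j\mathrm{id})(y)$ for $|w|\le n$. Since $(n+1)\alpha\ge\gamma$, equation~\eqref{e:euler} with $m=n-|w|$ shows that the components of $F_j$ lie in $\D^\gamma$. With $\Phi=\mathrm{id}$ and $m=n+1$ it gives
   \[
      y_{s,t}=\sum_j\sum_{|w|\le n}F^w_j(s)\bX^{wj}_{s,t}+O(|t-s|^{\alpha+\gamma}).
   \]
   Thus $y-y_0=\sum_j\int_0^\cdot F_j\,\dd\bX^j$, and Theorem~\ref{t:gauss} completes the proof.
\end{proof}

\appendix

\section{Wiener integrals with independent integrands}\label{a:wiener}

\begin{proof}[Proof of Lemma~\ref{l:wiener}]
   Let $p\ge p_0$, and let $\psi$ be independent of $Y'$ and constant inside each interval of $\DD_p$. Conditioning on $\psi$ and applying (Cov), we obtain
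   \begin{equation}\label{e:step}
      \Big\lVert\int_J\psi\,\dd Y'^i\Big\rVert_{L^2}\lesssim2^{-pH_i}(2^p|J|)^{1/2}\sup_r\lVert\psi(r)\rVert_{L^2}.
   \end{equation}
   Let $\phi_p$ be obtained by averaging $\phi$ over each interval of $\DD_p$ in $J$. By Minkowski's inequality, $\lVert\phi_{p_0}(r)\rVert_{L^2}\le\Lambda$ and $\lVert\phi_{p+1}(r)-\phi_p(r)\rVert_{L^2}\le\Lambda(2^{-p}/\ell)^{\eta_i}$. Since $Y'$ is polygonal, $\int_J\phi\,\dd Y'^i=\int_J\phi_p\,\dd Y'^i$ for large $p$. We telescope and apply~\eqref{e:step} to each term:
   \[
      \Big\lVert\int_J\phi\,\dd Y'^i\Big\rVert_{L^2}\lesssim\Lambda|J|^{1/2}\Big(\ell^{H_i-1/2}+\ell^{-\eta_i}\sum_{p\ge p_0}2^{-p(H_i+\eta_i-1/2)}\Big).
   \]
   As $H_i+\eta_i>1/2$, the bracket is $\lesssim\ell^{H_i-1/2}$.
\end{proof}

\end{document}
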